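\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\bm{\mathrm E}}
\newcommand{\Prob}{\bm{\mathrm P}}
\newcommand{\R}{\mathbb R}
\newcommand{\Tm}{\mathbb T^m}
\newcommand{\G}{\mathbb G}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\mathsf T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}

\title{A short proof of averaging on the Reeb graph\\ for Hamiltonian systems with fast-oscillating noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

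\begin{document}
\maketitle

\begin{abstract}
A theorem of S.~Yan describes the long-time behavior of a slow-fast system whose averaged slow motion is a planar Hamiltonian flow with several critical points: the projection of the slow component onto the Reeb graph converges to a diffusion with explicit gluing conditions. We give a short proof based on the forward Kolmogorov equation. An energy inequality and an identity for the probability flux give the limit, gluing conditions included, when the initial density is square-integrable. The same two facts yield a Nash inequality, which reduces an arbitrary starting point to that case. The proof needs no estimates on the process near the separatrices, and it shows that the H\"ormander condition in Yan's theorem can be dropped.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $W_t$ be an $m$-dimensional Brownian motion and let $\e>0$ be small. We study the system
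\begin{equation}
\label{eq:system}
\begin{aligned}
d\bm X_t^\e&=b(\bm X_t^\e,\bm\xi_t^\e)\,dt, & \bm X_0^\e&=x_0\in\R^2,\\
d\bm\xi_t^\e&=\e^{-1}v(\bm\xi_t^\e)\,dt+\e^{-1/2}\sigma(\bm\xi_t^\e)\,dW_t, & \bm\xi_0^\e&=y_0\in\Tm.
\end{aligned}
\end{equation}
The fast component is a non-degenerate diffusion on the torus, with invariant probability measure $\mu$. On bounded time intervals, the slow component follows the vector field $\bar b(x)=\int b(x,y)\,d\mu(y)$ (see \cite{FW12}). If $\bar b=\nabla^\perp H$, the averaged flow conserves $H$, and the noise needs time of order $\e^{-1}$ to change its value.

For a Hamiltonian with one well, the diffusion limit of $H(\bm X^\e_{t/\e})$ was found by Borodin and Freidlin \cite{BF}. Systems with several frequencies are treated, away from the critical points, in \cite{FW21}. When $H$ has saddle points, one must also record which component of a level set the process is on. These components form the Reeb graph $\G$, and we write $h:\R^2\to\G$ for the projection. A diffusion on $\G$ is specified by differential operators on the edges and gluing conditions at the interior vertices. Freidlin and Wentzell \cite{FW94} obtained such diffusions as limits of Hamiltonian systems perturbed by white noise. In that setting there are also proofs by PDE methods \cite{IS}, by Dirichlet forms (\cite{BvR}, corrected and extended in \cite{BR}), and by variational methods \cite{DLPS}.

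For the system \eqref{eq:system}, where no noise enters the slow equation directly, the convergence of $h(\bm X^\e_{t/\e})$ was proved by Yan \cite{Yan}. To our knowledge this is the only earlier proof. It divides the trajectory into excursions from the separatrices and shows that the chain of return points mixes uniformly in $\e$. It uses action-angle coordinates up to the separatrices, exit time estimates near the saddles, an auxiliary process with Girsanov's theorem, a local limit theorem, and hypoelliptic density bounds. The proof given here uses none of these. In particular, it does not require the H\"ormander condition assumed in \cite{Yan}.

Let us describe the argument. We work with the rescaled process $\zeta_t^\e=(X_t^\e,\xi_t^\e)$, which has the law of $(\bm X^\e_{t/\e},\bm\xi^\e_{t/\e})$:
\begin{equation}
\label{eq:rescaled}
dX_t^\e=\e^{-1}b(X_t^\e,\xi_t^\e)\,dt,\qquad
d\xi_t^\e=\e^{-2}v(\xi_t^\e)\,dt+\e^{-1}\sigma(\xi_t^\e)\,dW_t.
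\end{equation}
Its forward equation satisfies an energy inequality and an approximate Fick law, which relates the probability flux to the gradient of the density. From these we proceed in three steps.
\begin{enumerate}[(a)]
\item If the initial densities are bounded in $L^2$, then every weak limit of the time-integrated densities has a square-integrable gradient and is constant on level curves. Such a function cannot jump across a separatrix. Its continuity at a vertex is dual to the gluing condition.
\item The $L^2$ norm of a density $g$ drops to a given large level $M$ in time $O(M^{-2}+\e^2\log(2+\|g\|))$.
\item Two slow trajectories driven by the same fast path separate at most like $e^{Ct/\e}$. We may therefore spread the starting point over a disc of radius $\exp(-\e^{-3/2})$. This produces a density with $\log\|g\|=O(\e^{-3/2})$. By (b), the estimate in (a) applies after an arbitrarily short time.
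\end{enumerate}
The gap between the rates $\e^{-1}$ in (c) and $\e^{-2}$ in (b) is what replaces hypoellipticity.

Several of the ingredients have known sources. Step (a) combines the moment method for diffusion limits of kinetic equations (see \cite{DGP}) with the idea, present in \cite{BvR,BR}, that gluing conditions come from integrating by parts against Sobolev functions that are constant on level curves. Step (b) adapts Nash's argument \cite{Nash}. Its insensitivity to a large incompressible drift is used in \cite{FKR}, and it was combined with the $L^2$ hypocoercivity method of \cite{DMS} in \cite{BDMMS}. The inequality we use in (b) is also close in spirit to the kinetic Poincar\'e inequalities of \cite{AAMN}. The corrector, and its use for tightness, are as in \cite{FW21,Yan}.

\medskip
\noindent\textbf{\textit{Plan of the paper.}}
Section~\ref{sec:main} contains the assumptions and the theorem. In Section~\ref{sec:prelim} we localize the problem and derive the basic relations for the forward equation. Steps (a) and (b) are carried out in Sections~\ref{sec:averaging} and~\ref{sec:nash}. Step (c) and the end of the proof are in Section~\ref{sec:proof}. The appendices treat the extremum points and tightness.

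\section{Main result}
\label{sec:main}

Subscripts of $\Prob$ and $\E$ indicate initial conditions, and $\mathcal F_t$ is the filtration of the Brownian motion. Positive constants $C$ and $c$ may change from line to line and never depend on $\e$.

\medskip
\noindent\textbf{\textit{Notation.}}
\begin{enumerate}[(i)]
\item The graph $\G$ is a finite tree with one unbounded edge. Interior vertices correspond to saddle points of $H$, and exterior vertices to extremum points. We write $I_k\sim O$ if the vertex $O$ is an endpoint of the edge $I_k$. The value $z$ of $H$ is the coordinate on each edge, and $\G$ carries the resulting path metric. The space $C_0(\G)$ consists of the continuous functions that vanish at infinity.
\item $U_k$ is the preimage under $h$ of the interior of $I_k$, and $\gamma_k(z)=\{x\in U_k:H(x)=z\}$.
\item $\xi_t$ is the diffusion on $\Tm$ with generator $L=v\cdot\nabla_y+\frac12\sum_{i,j}(\sigma\sigma^\tr)_{ij}\partial_{y_i}\partial_{y_j}$. For a function $g(x,y)$, we put $\bar g(x)=\int g(x,y)\,d\mu(y)$ and $\tilde g=g-\bar g$. The generator of $\zeta_t^\e$ is $L^\e=\e^{-2}L+\e^{-1}b\cdot\nabla_x$.
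\item With $b_h=\nabla H\cdot b$, let $L_kf=\frac12A_kf''+B_kf'$, where
\begin{align*}
Q_k(z)&=\int_{\gamma_k(z)}\frac{dl}{|\nabla H|},\\
A_k(z)&=\frac{2}{Q_k(z)}\int_{\gamma_k(z)}\int_0^\infty\E_\mu\big[b_h(x,\xi_s)\,b_h(x,\xi_0)\big]\,ds\,\frac{dl}{|\nabla H|},\\
B_k(z)&=\frac{1}{Q_k(z)}\int_{\gamma_k(z)}\int_0^\infty\E_\mu\big[\nabla_xb_h(x,\xi_s)\cdot\tilde b(x,\xi_0)\big]\,ds\,\frac{dl}{|\nabla H|}.
\end{align*}
\end{enumerate}

\noindent\textbf{\textit{Assumptions.}} These are the first four assumptions of \cite{Yan}.
\begin{enumerate}
\item[(H1)] The coefficients $v$ and $\sigma$ are smooth, and the $m\times m$ matrix $\sigma\sigma^\tr$ is everywhere positive definite.
\item[(H2)] $H$ is smooth, its second derivatives are bounded, and $H(x)/|x|\to+\infty$ as $|x|\to\infty$. Its critical points are non-degenerate and finite in number, and no component of a level set contains two of them.
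\item[(H3)] $b$ is smooth and $\bar b=\nabla^\perp H$.
\item[(H4)] $\tilde b$ and its first derivatives are bounded. For every $x$, the vectors $\tilde b(x,y)$, $y\in\Tm$, span $\R^2$.
\end{enumerate}

\begin{definition}
\label{def:domain}
A function $f\in C_0(\G)$ belongs to $D(\cL)$ if:
\begin{enumerate}[(i)]
\item it is $C^2$ inside each edge;
\item the functions $L_kf$ extend to a single element of $C_0(\G)$, denoted by $\cL f$;
\item at each interior vertex $O$, the derivative $f'$ has a limit $f_k'(O)$ along every edge $I_k\sim O$, and
\begin{equation}
\label{eq:gluing}
\sum_{I_k\sim O}p_kf_k'(O)=0,\qquad p_k=\pm\lim_{z\to H(O)}A_k(z)Q_k(z).
\end{equation}
The sign is $+$ if $O$ is the lower end of $I_k$, and $-$ if it is the upper end.
\end{enumerate}
\end{definition}

As in \cite{Yan}, the existence of the limiting process is taken from the general theory of diffusions on graphs (see \cite{FW93} and \cite[Chapter~8]{FW12}): $(\cL,D(\cL))$ generates a Feller process on $\G$ with continuous paths.

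\begin{theorem}
\label{thm:main}
Assume \textup{(H1)--(H4)} and let $(x_0,y_0)\in\R^2\times\Tm$. As $\e\downarrow0$, the process $h(\bm X^\e_{t/\e})$ converges weakly in $C([0,\infty),\G)$ to the strong Markov process with generator $(\cL,D(\cL))$ started at $h(x_0)$.
\end{theorem}

\begin{remark}
This is Theorem~2.2 of \cite{Yan} without its hypothesis (H5), a bracket condition of H\"ormander type on the separatrices. That hypothesis does not follow from the others. Take $m=1$, $v=0$, $\sigma=1$ and $\tilde b=(\beta_1(y),\beta_2(y))$, where $\beta_1,\beta_2$ are non-zero smooth functions with mean zero and disjoint supports. The Lie algebra in (H5) is then spanned by $\partial_y$ and the fields $\beta_1^{(n)}\partial_{x_1}+\beta_2^{(n)}\partial_{x_2}$, $n\ge1$. It has rank at most two at every point.
\end{remark}

We identify the limit through its martingale problem. For $f\in D(\cL)$, put
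\[
N_t^\e=f(h(X_t^\e))-\int_0^t\cL f(h(X_s^\e))\,ds .
\]

\begin{lemma}
\label{lem:criterion}
The conclusion of Theorem~\ref{thm:main} holds if the laws of $h(X^\e)$ are tight along every sequence $\e\downarrow0$ and, for all $f\in D(\cL)$ and $s<t$,
\begin{equation}
\label{eq:goal}
\E\,\big|\E[N_t^\e-N_s^\e\mid\mathcal F_s]\big|\to0\qquad\text{as }\e\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
$N_t^\e$ is a bounded continuous functional of the path $h(X^\e)$. By \eqref{eq:goal}, every limit point therefore solves the martingale problem for $\cL$. The martingale problem for the generator of a Feller semigroup has at most one solution with a given initial law \cite[Theorem~4.4.1]{EK}.
\end{proof}

Tightness is checked in Appendix~\ref{app:tight}. Sections~\ref{sec:prelim}--\ref{sec:proof} prove \eqref{eq:goal}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The corrector and the effective coefficients}

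We use three classical consequences of (H1). First, $\mu$ has a smooth positive density, so Poincar\'e's inequality gives, for smooth $g$ on $\Tm$,
\begin{equation}
\label{eq:poincare}
-\int gLg\,d\mu=\frac12\int|\sigma^\tr\nabla g|^2\,d\mu\ge c\int\tilde g^2\,d\mu .
\end{equation}
Second, the density of $\xi_1$ with respect to $\mu$ is bounded, uniformly in $\xi_0$. Third, $|\E_y\tilde g(\xi_s)|\le Ce^{-cs}\sup|g|$.

The corrector $u(x,y)=\int_0^\infty\E_y\tilde b(x,\xi_s)\,ds$ is thus the smooth solution of
\[
Lu=-\tilde b,\qquad\bar u=0 .
\]
By (H4), $u$ and $\nabla_xu$ are bounded. With $u_h=u\cdot\nabla H$, the terms of order $\e^{-1}$ cancel in
\begin{equation}
\label{eq:corrected}
L^\e(H+\e u_h)=b\cdot\nabla_xu_h .
\end{equation}

Define a matrix $K(x)$ and a vector $w(x)$ by
\[
K_{ij}=\overline{u_ib_j}=\overline{u_i\tilde b_j},\qquad w_i=\overline{u_i\dv_xb}.
\]
For a vector $p\ne0$, the function $g=p\cdot u(x,\cdot)$ is non-constant by (H4). Hence \eqref{eq:poincare} gives $p\cdot Kp=-\int gLg\,d\mu>0$. In particular, $K(x)$ is invertible.

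Since $u_h=\int_0^\infty\E_yb_h(x,\xi_s)\,ds$ and $\overline{\nabla_xu_h}=0$, the time integrals in $A_k$ and $B_k$ are equal, respectively, to
\[
\overline{u_hb_h}=\nabla H\cdot K\nabla H\qquad\text{and}\qquad
\overline{b\cdot\nabla_xu_h}=\dv(K^\tr\nabla H)-w\cdot\nabla H .
\]
Consequently, if $\phi=f(H)$ in $U_k$, then
\begin{equation}
\label{eq:coeff}
\begin{aligned}
\int_{\gamma_k(z)}\big[\dv(K^\tr\nabla\phi)-w\cdot\nabla\phi\big]\frac{dl}{|\nabla H|}&=(Q_kL_kf)(z),\\
\int_{\gamma_k(z)}K^\tr\nabla\phi\cdot\nabla H\,\frac{dl}{|\nabla H|}&=\tfrac12(A_kQ_kf')(z).
\end{aligned}
\end{equation}

\subsection{Localization}
\label{sec:local}

Fix $R$ such that $R-2$ exceeds all critical values of $H$. Let $\hat H=\theta(H)$, where $\theta$ is smooth and non-decreasing, $\theta(z)=z$ for $z\le R$, and $\theta$ is constant for $z\ge R+1$. Let $\pi:\R^2\to\R^2$ be smooth and compactly supported, with $\pi(x)=x$ on $\{H\le R\}$. The \emph{localized system} is \eqref{eq:rescaled} with $b$ replaced by
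\[
\nabla^\perp\hat H(x)+\tilde b(\pi(x),y).
\]
Its corrector is $u(\pi(x),y)$, and its matrix is $K(\pi(x))$. Nothing changes in $\{H<R\}$.

\emph{From now until the proof of Theorem~\ref{thm:main} at the end of Section~\ref{sec:proof}, all notation refers to the localized system, and constants may depend on $R$.} Thus $b$, $u$, $w$, $K$ and $K^{-1}$ are bounded together with all their derivatives, and $\dv\bar b=0$.

Identity \eqref{eq:corrected} now holds with $\hat H$ and $\hat u=u\cdot\nabla\hat H$ in place of $H$ and $u_h$. By It\^o's formula,
\begin{equation}
\label{eq:ito}
\hat H(X_t^\e)-\hat H(X_0^\e)=\e\big[\hat u(\zeta_0^\e)-\hat u(\zeta_t^\e)\big]+\int_0^t(b\cdot\nabla_x\hat u)(\zeta_s^\e)\,ds+\int_0^t(\sigma^\tr\nabla_y\hat u)(\zeta_s^\e)\cdot dW_s ,
\end{equation}
where $\hat u$ and both integrands are bounded.

If $x_s$, $s\in[t_1,t_2]$, is a continuous path in the plane, then $h(x_s)$ covers the arc of $\G$ joining its endpoints. The part of this arc on any one edge has length at most the oscillation of $H$ along the path. Therefore
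\begin{equation}
\label{eq:osc}
\operatorname{dist}\big(h(x_{t_1}),h(x_{t_2})\big)\le C\osc_{s\in[t_1,t_2]}H(x_s).
\end{equation}

Fix $f\in D(\cL)$ that vanishes where $H\ge R-1$, and let
\[
\phi=f\circ h,\qquad\psi=(\cL f)\circ h .
\]
Both functions are continuous and compactly supported. The derivative $f'$ is bounded, by Definition~\ref{def:domain}(iii) and Lemma~\ref{lem:extremum}. So $\phi$ is Lipschitz, by \eqref{eq:osc}. Since $f$ varies only where $\hat H=H$, the argument for \eqref{eq:osc} also gives $|\phi(x_{t_1})-\phi(x_{t_2})|\le C\osc\hat H(x_s)$. From \eqref{eq:ito}, Doob's inequality and the boundedness of $\phi$, we get, for all $t\ge0$ and $(x,y)$,
\begin{equation}
\label{eq:short}
\E_{(x,y)}|\phi(X_t^\e)-\phi(x)|\le C(\e+\sqrt t).
\end{equation}

Let $\lambda=\lambda_0+1$, with $\lambda_0$ as in Lemma~\ref{lem:basic} below, and define
\begin{equation}
\label{eq:Delta}
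\Delta^\e(x,y)=\E_{(x,y)}\int_0^\infty e^{-\lambda t}(\lambda\phi-\psi)(X_t^\e)\,dt-\phi(x).
\end{equation}
This is a bounded continuous function. The theorem will follow from the next statement.

\begin{proposition}
\label{prop:main}
As $\e\downarrow0$, $\Delta^\e\to0$ uniformly on $\R^2\times\Tm$.
\end{proposition}

\subsection{The forward equation}

Densities are taken with respect to $d\nu=dx\,d\mu(y)$. The norm $\|\cdot\|$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^2(\nu)$. The adjoint $L^*$ of $L$ in $L^2(\mu)$ is again a diffusion generator, and the formal adjoint of $L^\e$ is
\[
\Lambda\rho=\e^{-2}L^*\rho-\e^{-1}\dv_x(b\rho).
\]
We suppress the dependence of $\Lambda$ on $\e$.

\begin{lemma}
\label{lem:basic}
There are $c,C,\lambda_0>0$ such that every $\rho\in C_c^\infty(\R^2\times\Tm)$ satisfies
\begin{gather}
\langle\rho,\Lambda\rho\rangle\le-c\e^{-2}\|\tilde\rho\|^2+\lambda_0\|\rho\|^2,\label{eq:energy}\\
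\overline{\Lambda\rho}=-\dv\big(\e^{-1}\bar b\bar\rho+J\big),\label{eq:cont}\\
K\nabla\bar\rho+w\bar\rho+J=-\e\,\overline{u\Lambda\rho}-r,\label{eq:fick}
\end{gather}
where $J=\e^{-1}\overline{\tilde b\tilde\rho}$ and $r=\overline{u\dv_x(b\tilde\rho)}$. Moreover,
\begin{equation}
\label{eq:Jr}
\|J\|\le C\e^{-1}\|\tilde\rho\|,\qquad\|r\|_{W^{-1,2}(\R^2)}\le C\|\tilde\rho\| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:poincare} and an integration by parts in $x$,
\[
\langle\rho,\Lambda\rho\rangle\le-c\e^{-2}\|\tilde\rho\|^2-\frac1{2\e}\int\rho^2\dv_xb\,d\nu .
\]
Since $\overline{\dv_xb}=0$, we may replace $\rho^2$ by $\rho^2-\bar\rho^2=\tilde\rho(\rho+\bar\rho)$. The last term is therefore at most $C\e^{-1}\|\tilde\rho\|\|\rho\|$, and Young's inequality gives \eqref{eq:energy}.

Identity \eqref{eq:cont} follows from $\overline{L^*\rho}=0$ and $\overline{b\rho}=\bar b\bar\rho+\e J$. For \eqref{eq:fick}, multiply $\e\Lambda\rho$ by $u$, average in $y$, and use
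\[
\e^{-1}\overline{uL^*\rho}=\e^{-1}\overline{\rho Lu}=-J,\qquad
\overline{u\dv_x(b\bar\rho)}=K\nabla\bar\rho+w\bar\rho .
\]
The bound on $J$ is immediate. The bound on $r$ follows from $r_i=\dv\overline{u_ib\tilde\rho}-\overline{\tilde\rho\,b\cdot\nabla_xu_i}$.
\end{proof}

The operator $\Lambda$ is a diffusion generator plus a bounded potential. Its coefficients have bounded derivatives, and it moves $x$ at bounded speed. For $g\in C_c^\infty$, the Feynman--Kac formula therefore gives a smooth solution $S_tg\in C_c^\infty$ of $\partial_t\rho=\Lambda\rho$ with initial value $g$. By \eqref{eq:energy}, $\|S_tg\|\le e^{\lambda_0t}\|g\|$, so $S_t$ extends to a strongly continuous semigroup on $L^2(\nu)$. If $\zeta_0^\e$ has density $g\in L^2(\nu)$, then $\zeta_t^\e$ has density $S_tg$.

We keep the symbol $\Lambda$ for the generator of $S_t$. A dense subspace of the domain that is invariant under the semigroup is a core \cite[Proposition~1.3.3]{EK}, and $C_c^\infty$ is such a subspace. Hence \emph{Lemma~\ref{lem:basic} holds for all $\rho\in D(\Lambda)$}, with \eqref{eq:cont} and \eqref{eq:fick} understood in $W^{-1,2}(\R^2)$.

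\section{Averaging principle for square-integrable initial densities}
\label{sec:averaging}

We begin with a Green formula. This is the only place where the gluing condition is used.

\begin{lemma}
\label{lem:green}
Let $q\in W^{1,2}(\R^2)$ satisfy $\nabla^\perp H\cdot\nabla q=0$ in $\{H<R\}$. Then
\begin{equation}
\label{eq:green}
\int_{\R^2}\big[q\psi+(K\nabla q+wq)\cdot\nabla\phi\big]\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
Only the set $\{H<R\}$ is involved. Near a regular point of $H$, choose rectangular coordinates $(H,s)$. Then $\partial_sq=0$, so $q$ is locally a $W^{1,2}$ function of the single variable $H$. After a change on a null set, $q$ is therefore continuous away from the critical points and constant along regular arcs of level sets. In particular, $q=q_k(H)$ in $U_k$.

Let $O$ be an interior vertex. The four sectors at the saddle are separated by regular arcs of the separatrix, and $q$ is continuous across these arcs. Every $U_k$ with $I_k\sim O$ contains one of the sectors. So the corresponding functions $q_k$ have a common limit $q(O)$ at $O$.

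Apply the divergence theorem to $qK^\tr\nabla\phi$ in $\{x\in U_k:z_1<H<z_2\}$, where $z_1,z_2$ are interior points of $I_k$. By the coarea formula and \eqref{eq:coeff},
\[
\int_{U_k\cap\{z_1<H<z_2\}}\big[q\psi+(K\nabla q+wq)\cdot\nabla\phi\big]\,dx=\tfrac12\,q_kA_kQ_kf'\,\Big|_{z_1}^{z_2}.
\]
Let $z_1,z_2$ tend to the ends of the edge, and sum over $k$. The left-hand sides converge to the integral in \eqref{eq:green}, since the critical level sets have measure zero.

An interior vertex $O$ contributes $-\frac12q(O)\sum_{I_k\sim O}p_kf_k'(O)$, which is zero by \eqref{eq:gluing}. The end at infinity contributes nothing, since $f$ vanishes there. At an exterior vertex $O$, put $d=|z-H(O)|$. By Lemma~\ref{lem:extremum}, $A_kQ_kf'=O(d)$ and $Q_k\ge c$. As $\int q_k^2Q_k\,dz$ is finite, $d\,q_k(z)\to0$ along some sequence $z\to H(O)$. Along this sequence the boundary term tends to zero.
\end{proof}

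\begin{proposition}
\label{prop:weak}
For every $M$, we have $\int\Delta^\e g\,d\nu\to0$ as $\e\downarrow0$, uniformly over probability densities $g$ with $\|g\|\le M$.
\end{proposition}

\begin{proof}
Take a sequence $\e\downarrow0$ and such densities $g_\e$. It suffices to prove convergence along a subsequence. Let
\[
\rho_\e=\int_0^\infty e^{-\lambda t}S_tg_\e\,dt,\qquad\text{so that}\qquad\lambda\rho_\e-\Lambda\rho_\e=g_\e ,
\]
and let $J_\e$ be the corresponding flux. Pairing this equation with $\rho_\e$ and using \eqref{eq:energy}, we get $\|\rho_\e\|^2+c\e^{-2}\|\tilde\rho_\e\|^2\le M\|\rho_\e\|$. Hence
\[
\|\rho_\e\|+\e^{-1}\|\tilde\rho_\e\|+\|J_\e\|+\|\Lambda\rho_\e\|\le CM .
\]
Along a subsequence, $\bar\rho_\e\rightharpoonup q$ and $J_\e\rightharpoonup j$ weakly in $L^2(\R^2)$. The right-hand side of \eqref{eq:fick} is $O(\e)$ in $W^{-1,2}$, so
\[
j=-(K\nabla q+wq).
\]
Since $K^{-1}$ is bounded, $q\in W^{1,2}(\R^2)$. Multiplying \eqref{eq:cont} by $\e$ and passing to the limit gives $\bar b\cdot\nabla q=0$. Thus Lemma~\ref{lem:green} applies to $q$.

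Now test \eqref{eq:cont} against $\phi\in W^{1,2}(\R^2)$. The term of order $\e^{-1}$ vanishes because $\bar b\cdot\nabla\phi=0$ almost everywhere. We obtain
\[
\int\Delta^\e g_\e\,d\nu=\int\big[\phi\,(\lambda\bar\rho_\e-\bar g_\e)-\psi\bar\rho_\e\big]\,dx=\int\big[J_\e\cdot\nabla\phi-\psi\bar\rho_\e\big]\,dx .
\]
The limit is $\int[\,j\cdot\nabla\phi-\psi q\,]\,dx$, which is zero by \eqref{eq:green}.
\end{proof}

\section{Decay of the \texorpdfstring{$L^2$}{L2} norm}
\label{sec:nash}

The goal of this section is the following estimate. Its dependence on the initial density is only logarithmic.

\begin{proposition}
\label{prop:decay}
There are $C,M_1,\e_0>0$ with the following property. Let $M\ge M_1$ and $\e\le\e_0$, and suppose that $\zeta_0^\e$ has density $g\in L^2(\nu)$. Then there is a random time $\tau$, independent of the process, such that $\zeta_\tau^\e$ has a density of norm at most $M$ and
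\[
\E\tau\le C\big(M^{-2}+\e^2\log(2+\|g\|)\big).
\]
\end{proposition}

We first derive a Nash inequality from \eqref{eq:fick}.

\begin{lemma}
\label{lem:nash}
There are $c>0$ and $M_0\ge1$ such that every probability density $\rho\in D(\Lambda)$ with $\|\rho\|\ge M_0$ satisfies
\[
\|\tilde\rho\|+\e^2\|\Lambda\rho\|\ge c\,\|\rho\|\min\{1,\e\|\rho\|\}.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $E$. Multiplication by $K^{-1}$ is bounded on $L^2$ and on $W^{-1,2}$. So \eqref{eq:fick} and \eqref{eq:Jr} give $\nabla\bar\rho=F_1+F_2$, with $F_2=-K^{-1}r$ and
\[
\|F_1\|\le C(\|\rho\|+E/\e),\qquad\|F_2\|_{W^{-1,2}}\le CE .
\]
Let $N\ge1$, and split the Fourier transform of $\bar\rho$ at frequency $N$. The transform is bounded, because $\bar\rho$ is a probability density. Hence the low frequencies have $L^2$ norm at most $CN$. The high frequencies have $L^2$ norm at most $\|F_1\|/N+C\|F_2\|_{W^{-1,2}}$. Since $\|\rho\|\le\|\bar\rho\|+E$, there is $C_1\ge1$ such that
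\[
\|\rho\|\le C_1\Big(N+\frac{\|\rho\|}{N}+\frac{E}{\e N}+E\Big).
\]
Take $M_0=16C_1^2$ and $N=\|\rho\|/(4C_1)\ge4C_1$. Each of the first two terms then contributes at most $\|\rho\|/4$. It follows that $\|\rho\|\le2C_1E\big(1+4C_1/(\e\|\rho\|)\big)$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Let $T_n$ be a sum of $n$ exponential variables with mean $\e^2$, independent of each other and of the process. For $\e^{-2}>\lambda_0$, the densities $\rho_n$ of $\zeta^\e_{T_n}$ satisfy
\[
\rho_0=g,\qquad\rho_n\in D(\Lambda),\qquad\rho_n-\e^2\Lambda\rho_n=\rho_{n-1}\quad(n\ge1).
\]
Put $a_n=\|\rho_n\|^2$ and $m_n=\min\{1,\e^2a_n\}$. Squaring the last equation and using \eqref{eq:energy}, we find
\[
a_{n-1}\ge a_n+2c\|\tilde\rho_n\|^2+\e^4\|\Lambda\rho_n\|^2-2\lambda_0\e^2a_n .
\]
The two middle terms are the ones that Lemma~\ref{lem:nash} controls. Thus there is $\kappa\in(0,1)$ such that $a_{n-1}\ge a_n(1+2\kappa m_n-2\lambda_0\e^2)$ whenever $a_n\ge M_0^2$. Choose $M_1\ge M_0$ and $\e_0$ with $2\lambda_0\le\kappa M_1^2$ and $2\lambda_0\e_0^2\le\kappa$. Then
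\[
a_{n-1}\ge a_n(1+\kappa m_n)\qquad\text{whenever }a_n>M^2 .
\]
For such $n$, the increasing function $\Phi(a)=\log a-1/(\e^2a)$ satisfies
\[
\Phi(a_{n-1})-\Phi(a_n)\ge\log(1+\kappa m_n)+\frac1{\e^2a_n}\cdot\frac{\kappa m_n}{1+\kappa m_n}
\ge\frac{\kappa m_n}2\Big(1+\frac1{\e^2a_n}\Big)\ge\frac\kappa2 .
\]
If $a_0,\dots,a_n$ all exceed $M^2$, summation gives
\[
\kappa n/2\le\Phi(a_0)-\Phi(a_n)\le\log a_0+(\e M)^{-2}.
\]
So the first index $n$ with $a_n\le M^2$ is at most $C\big(\log(2+\|g\|)+(\e M)^{-2}\big)$. Take $\tau=T_n$, for which $\E\tau=n\e^2$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write $F=\lambda\phi-\psi$, and let $U^\e=\phi+\Delta^\e$ be the expectation in \eqref{eq:Delta}. Then $\lambda|U^\e|\le\sup|F|$. By the Markov property,
\begin{equation}
\label{eq:mart}
U^\e(\zeta_t^\e)-\int_0^t\big[\lambda U^\e(\zeta_s^\e)-F(X_s^\e)\big]\,ds\quad\text{is a martingale.}
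\end{equation}

\textbf{Step 1: a shift in time.} By \eqref{eq:mart}, $|\E U^\e(\zeta_t^\e)-\E U^\e(\zeta_0^\e)|\le C\min\{t,1\}$ for any initial law. Combine this with \eqref{eq:short} and Jensen's inequality. For every random time $\tau$ independent of the process, we get
\begin{equation}
\label{eq:timeshift}
|\E\Delta^\e(\zeta_\tau^\e)-\E\Delta^\e(\zeta_0^\e)|\le C\big(\e+\sqrt{\E\tau}\big).
\end{equation}

\textbf{Step 2: a shift in space.} Let $\delta=\exp(-\e^{-3/2})$ and $|x-x'|\le\delta$. Start the process from $(x,y)$ and from $(x',y)$ with the same Brownian motion. The fast components coincide. By Gr\"onwall's inequality, the slow components stay within $\delta e^{CT/\e}$ of each other up to time $T$, and this tends to zero for each fixed $T$. The functions $F$ and $\phi$ are uniformly continuous, and times $t>T$ contribute at most $Ce^{-\lambda T}$ to \eqref{eq:Delta}. Therefore
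\begin{equation}
\label{eq:spaceshift}
\omega(\e):=\sup_{y}\sup_{|x-x'|\le\delta}|\Delta^\e(x,y)-\Delta^\e(x',y)|\to0 .
\end{equation}

\textbf{Step 3: regularization.} Fix $(x,y)$. Let $\xi_0^\e=y$, and let $X_0^\e$ be uniform on the disc of radius $\delta$ around $x$, independently of $W$. Given the fast path, the map $X_0^\e\mapsto X^\e_{\e^2}$ is a diffeomorphism with Jacobian at least $e^{-C\e}$. Also, $\xi^\e_{\e^2}$ has the law of $\xi_1$, whose density is bounded. Thus $\zeta^\e_{\e^2}$ has a density $g\le C\delta^{-2}$. In particular, $\|g\|^2\le C\delta^{-2}$, and
\[
\e^2\log(2+\|g\|)\le C\sqrt\e .
\]
Let $M\ge M_1$. By Proposition~\ref{prop:decay}, applied from time $\e^2$ on, there is an independent time $\tau$ with $\E\tau\le C(M^{-2}+\sqrt\e)$ at which the process has a density $g'$ with $\|g'\|\le M$. By \eqref{eq:timeshift} and \eqref{eq:spaceshift},
\[
|\Delta^\e(x,y)|\le\omega(\e)+C\big(\e^{1/4}+M^{-1}\big)+\Big|\int\Delta^\e g'\,d\nu\Big| ,
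\]
where $C$ does not depend on $x$, $y$ or $M$. Proposition~\ref{prop:weak} now gives $\limsup_{\e\downarrow0}\sup|\Delta^\e|\le C/M$. Let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We return to the original system. By Lemmas~\ref{lem:criterion} and~\ref{lem:tight}, it remains to prove \eqref{eq:goal} for an arbitrary $f\in D(\cL)$.

Take $R$ as in Subsection~\ref{sec:local}, with $R-2>H(x_0)$. Multiplying $f$ by a smooth cutoff on the unbounded edge, we obtain $f_R\in D(\cL)$ that equals $f$ where $H\le R-2$ and vanishes where $H\ge R-1$. Let $\phi$, $\psi$ and $\Delta^\e$ correspond to $f_R$ and to the localized system. Since $\lambda U^\e-F=\psi+\lambda\Delta^\e$, the continuous martingale \eqref{eq:mart} differs from
\[
\phi(X_t^\e)-\int_0^t\psi(X_s^\e)\,ds
\]
by at most $(1+\lambda t)\sup|\Delta^\e|$.

Let $\eta$ be the first time at which $H(X_t^\e)=R-2$. Up to time $\eta$, the original and localized systems coincide, and the last expression equals $N_t^\e$. By optional stopping and Proposition~\ref{prop:main}, \eqref{eq:goal} holds for the stopped process $N^\e_{t\wedge\eta}$. Also,
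\[
|N_t^\e-N^\e_{t\wedge\eta}|\le C_t\,\mathbf 1_{\{\eta\le t\}},\qquad C_t=2\sup|f|+t\sup|\cL f| ,
\]
and $C_t$ does not depend on $R$. Hence
\[
\limsup_{\e\downarrow0}\E\,\big|\E[N_t^\e-N_s^\e\mid\mathcal F_s]\big|\le2C_t\limsup_{\e\downarrow0}\Prob(\eta\le t).
\]
By \eqref{eq:contain}, the right-hand side tends to zero as $R\to\infty$.
\end{proof}

\appendix

\section{Test functions near the extremum points}
\label{app:extremum}

\begin{lemma}
\label{lem:extremum}
Let $O$ be an exterior vertex, $I_k\sim O$, and $d=|z-H(O)|$. As $d\to0$, we have $Q_k\asymp1$ and $A_kQ_k\asymp d$. For every $f\in D(\cL)$, the derivative $f'$ is bounded near $O$.
\end{lemma}

\begin{proof}
The extremum is non-degenerate. So $|\nabla H|\asymp\sqrt d$ on $\gamma_k(z)$, and this curve has length $\asymp\sqrt d$ and encloses an area $O(d)$. Since $p\cdot Kp\asymp|p|^2$ near the extremum, we get $Q_k\asymp1$ and
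\[
a(z):=A_kQ_k=2\int_{\gamma_k(z)}\nabla H\cdot K\nabla H\,\frac{dl}{|\nabla H|}\asymp d .
\]
By the divergence theorem, $\beta(z):=\int_{\gamma_k(z)}w\cdot\nabla H\,|\nabla H|^{-1}dl=O(d)$.

By the divergence theorem and the coarea formula, \eqref{eq:coeff} gives $Q_k\cL f=\frac12(af')'-\beta f'$. Thus $Y=af'$ solves
\[
Y'=2(\beta/a)\,Y+2Q_k\cL f ,
\]
a linear equation with bounded coefficients. It follows that $Y=Y_0+O(d)$ for some constant $Y_0$. If $Y_0\ne0$, then $f'$ has constant sign near $O$ and $|f'|\asymp1/d$, which contradicts the boundedness of $f$. So $Y_0=0$, and $f'=Y/a$ is bounded.
\end{proof}

\section{Tightness}
\label{app:tight}

Here $X_t^\e$ is the slow component of the original system \eqref{eq:rescaled}, started at $(x_0,y_0)$.

\begin{lemma}
\label{lem:tight}
For every $T>0$,
\begin{equation}
\label{eq:contain}
\lim_{R\to\infty}\limsup_{\e\downarrow0}\Prob\Big(\sup_{t\le T}H(X_t^\e)\ge R\Big)=0 .
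\end{equation}
The laws of $h(X^\e)$ on $C([0,\infty),\G)$ are tight along every sequence $\e\downarrow0$.
\end{lemma}

\begin{proof}
Let $V=1+H-\min H$. A non-negative function with bounded second derivatives satisfies $|\nabla V|^2\le CV$. Since $\tilde b$, $u$ and $\nabla_xu$ are bounded, each of $|b|$, $|u_h|$ and $|\nabla_xu_h|$ is at most $C\sqrt V$. For small $\e$, the function $V^\e=V+\e u_h$ therefore lies between $V/2$ and $2V$, and \eqref{eq:corrected} gives $L^\e V^\e\le CV^\e$. So $e^{-Ct}V^\e(\zeta_t^\e)$ is a positive supermartingale, and
\[
\Prob\Big(\sup_{t\le T}V(X_t^\e)\ge R\Big)\le4e^{CT}V(x_0)/R .
\]
This proves \eqref{eq:contain}.

Until it reaches the level $R$, the process $H(X_t^\e)$ is given by \eqref{eq:ito}. The first term there is $O(\e)$. The two integrals have bounded integrands, so they form tight families by Kolmogorov's criterion. Together with \eqref{eq:contain}, this shows that for every $\kappa>0$,
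\[
\lim_{\delta\downarrow0}\limsup_{\e\downarrow0}\Prob\Big(\sup_{s,t\le T,\ |t-s|\le\delta}|H(X_t^\e)-H(X_s^\e)|>\kappa\Big)=0 .
\]
By \eqref{eq:osc}, the same holds for $\operatorname{dist}(h(X_t^\e),h(X_s^\e))$. Closed bounded subsets of $\G$ are compact, so tightness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\end{document}
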